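\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Symplectic plumbing trees]{A short proof of the classification of symplectic plumbing trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stipsicz, Szab\'o and Wahl sorted the minimal symplectic plumbing trees, which are the candidates for rational blow--downs and for rational homology disk smoothings, into seven families. We give a short, self--contained proof of their theorem. Four families come from one blow--down argument for linearly dependent configurations. The other three are read off from a directed graph attached to the embedding.
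\end{abstract}
\maketitle

\section{Introduction}

The rational blow--down of Fintushel and Stern \cite{FS}, extended by J.~Park \cite{P}, removes a plumbing of spheres from a 4--manifold and glues in a rational homology disk. Its counterpart for surface singularities is a smoothing with Milnor number zero. Stipsicz, Szab\'o and Wahl \cite{SSW} deduced from Donaldson's theorem that the minimal negative--definite plumbing trees arising in either setting satisfy the following condition.

\begin{defn}\label{d:S}
Let $Q$ be the form on $\Z^n$ with $Q(E_i,E_j)=-\delta_{ij}$ on the standard basis, and put $K=E_1+\dots+E_n$. A plumbing tree with $n$ vertices is \emph{symplectic} if its vertices can be identified with vectors of $\Z^n$ so that
\begin{itemize}
\item $Q(v,v)$ is the decoration of $v$;
\item for $u\ne v$, $Q(u,v)$ is $1$ if $u$ and $v$ are adjacent, and $0$ if they are not;
\item $Q(v,K)+Q(v,v)=-2$ for every vertex $v$.
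\end{itemize}
It is \emph{minimal} if no decoration equals $-1$. We write $\cS$ for the set of minimal (connected) symplectic plumbing trees.
\end{defn}

Some notation is needed to list these trees. The \emph{weight} of a vertex is the negative of its decoration, and a \emph{unit vertex} is one of weight $1$. We write $[w_1,\dots,w_k]$ for the chain with weights $w_i$, and $2^q$ for $q$ consecutive $2$'s. The star with central weight $d$ and legs $L,L',L''$, read from the centre outwards, is $(d;L,L',L'')$.

\emph{Blowing up a vertex} raises its weight by one and attaches a new unit vertex to it. \emph{Blowing up an edge} subdivides it by a new unit vertex and raises the weights of both its ends by one. If a graph has exactly one unit vertex, we call the blow--up of this vertex, or of an edge at it, \emph{admissible}. The result again has exactly one unit vertex.

\begin{defn}\label{d:families}
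The seven families of \cite{SSW} are the following.
\begin{itemize}
\item $\cG$ consists of the chains $[w_1,\dots,w_k]$ with all $w_i\ge2$ whose continued fraction $w_1-1/(w_2-\dots-1/w_k)$ equals $p^2/(pq-1)$ for some coprime $p>q>0$.
\item $\cW$, $\cN$ and $\cM$ consist of the stars $\Gamma_{p,q,r}$, $\Delta_{p,q,r}$ and $\Lambda_{p,q,r}$, respectively, where $p,q,r\ge0$ and
\begin{align*}
\Gamma_{p,q,r}&=(4;[2^q,p+3],[2^p,r+3],[2^r,q+3]),\\
\Delta_{p,q,r}&=(3;[p+2],[2^q,3,2^{p-1},r+3],[2^r,q+4]) &&(p\ge1),\\
\Delta_{0,q,r}&=(3;[2],[2^q,r+4],[2^r,q+4]),\\
\Lambda_{p,q,r}&=(2;[p+2],[r+3],[2^q,3,2^{r-1},3,2^{p-1},q+4]) &&(p,r\ge1),\\
\Lambda_{p,q,0}&=(2;[p+2],[3],[2^q,4,2^{p-1},q+4]) &&(p\ge1),\\
\Lambda_{0,q,r}&=(2;[2],[r+3],[2^q,3,2^{r-1},q+5]) &&(r\ge1).
\end{align*}
\item $\cA$, $\cB$ and $\cC$ consist of the trees obtained, respectively, from
\begin{equation}\label{e:stars}
(1;[3],[3],[3]),\qquad (1;[2],[4],[4]),\qquad (1;[2],[3],[6])
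\end{equation}
by performing zero or more admissible blow--ups and then changing the weight of the unit vertex to $4$, $3$ and $2$, respectively.
\end{itemize}
\end{defn}

Our aim is a new proof of the main result of \cite{SSW}.

\begin{thm}[{\cite[Theorem 1.8]{SSW}}]\label{t:main}
$\cS=\cG\cup\cW\cup\cN\cup\cM\cup\cA\cup\cB\cup\cC$.
\end{thm}

This theorem is the starting point of the classification of star--shaped graphs with rational homology disk smoothings by Bhupal and Stipsicz \cite{BS}, and of Beke's second proof of that result \cite{B}. It also enters the proof of Wahl's conjecture by Beke, H.~Park, Shin and Stipsicz \cite{BPSS}. H.~Park and Shin \cite{PS} recover the list of singularities with such smoothings without the graph lists of \cite{SSW}, although they use its structural lemmas. That list accounts for only part of $\cS$, and we know of no earlier proof of Theorem~\ref{t:main} besides the original one.

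The original proof \cite[Sections 3--6]{SSW} distinguishes ten ways in which a basis vector can occur in the vertices. It then runs about ten separate inductions on the size of the tree, several of which start from case--by--case checks. The proof below uses one such induction and needs no check of small trees. It rests on two observations.

First, in some cases adding a unit vertex, or lowering one weight, makes the vertices linearly dependent. The coefficients of the relation then behave like the multiplicities in an elliptic fibre, and three lines of inequalities determine the graph. This gives $\cG$, $\cA$, $\cB$ and $\cC$. Second, in the remaining case the embedding defines a directed graph on the vertices, in which every vertex has a path to one special vertex. Tracing the arrows backwards from that vertex reconstructs the whole embedding. This gives $\cW$, $\cN$ and $\cM$.

No result of \cite{SSW} is assumed, but several ideas come from there: the shape of the vertices and of their sums, the device of shortening a vertex in order to blow it down, and the embeddings that realize the seven families. The two patterns in Lemma~\ref{l:triple} correspond to the leaves of type $\Z_3$ and $\Z_2$ in \cite[Section 6]{SSW}. The argument with multiplicities is modelled on Kodaira's classification of singular fibres \cite{Ko}. The arrows imitate the classical proximity relation between infinitely near points \cite{CA}, except that directed cycles are allowed.

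Section~\ref{s:trees} treats dependent configurations and divides $\cS$ into three cases. These are settled in Sections~\ref{s:I}, \ref{s:II} and \ref{s:III}, each of which ends with the converse inclusion.

\section{Symplectic plumbing trees}\label{s:trees}

\subsection{Configurations}
From now on we use the Euclidean product $x\cdot y=-Q(x,y)$, so the weight of a vertex $v$ is $v^2=v\cdot v$. For $x\in\Z^N$ and $K=E_1+\dots+E_N$ put
\[
\chi(x)=\tfrac12(x^2+x\cdot K)=\sum_i\tfrac12x_i(x_i+1).
\]
The last condition of Definition~\ref{d:S} says that $\chi(v)=1$. A coordinate contributes $0$ to $\chi$ if it is $0$ or $-1$, contributes $1$ if it is $1$ or $-2$, and contributes more otherwise. Hence
\begin{equation}\label{e:shape}
\chi(x)=1\iff\text{one coordinate is $1$ or $-2$, and the rest are $0$ or $-1$.}
\end{equation}
In particular, such a vector has the form $E_i$ if its weight is $1$, and $E_i-E_j$ if its weight is $2$.

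\begin{defn}
A \emph{configuration} is a finite set $\Phi\subset\Z^N$ such that $\chi(v)=1$ for all $v\in\Phi$ and $u\cdot v\le0$ for all distinct $u,v\in\Phi$. We view it as a weighted graph, with $-u\cdot v$ edges between $u$ and $v$.
\end{defn}

Thus $\cS$ consists of the trees without unit vertices that occur as configurations with $|\Phi|=N$. Since $\chi(x+y)=\chi(x)+\chi(y)+x\cdot y$, the sum $\sigma_R$ of a set $R$ of vertices has $\chi(\sigma_R)$ equal to $|R|$ minus the number of edges within $R$. So
\begin{equation}\label{e:sum}
\text{if $\Phi$ is a tree, then }\chi(\sigma_\Phi)=1,\text{ and }\chi(\sigma_R)\ge1\text{ for all }R\neq\emptyset.
\end{equation}

Blow--ups can be performed on configurations: add the vertex $E_{N+1}$, and subtract $E_{N+1}$ from the chosen vertex or from both ends of the chosen edge. Conversely, suppose that a unit vertex $E_i$ has one or two neighbours, each joined to it by a single edge. Then $\Phi$ is a blow--up of the configuration obtained by deleting $E_i$ and the $i$th coordinate. Neither operation affects connectedness, the first Betti number of the graph, the number $|\Phi|-N$, or linear dependence.

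\subsection{Degenerate configurations}
Call a connected configuration $\Phi\subset\Z^N$ \emph{degenerate} if it is a linearly dependent tree, or if $|\Phi|>N$.

\begin{lem}\label{l:relation}
A degenerate configuration satisfies a relation $\sum_v\mu_vv=0$ in which all $\mu_v>0$, and it has a unit vertex. In particular, the vertices of a tree in $\cS$ are linearly independent.
\end{lem}

\begin{proof}
Write a nontrivial relation as $x=y$, where $x$ and $y$ are positive combinations of disjoint sets of vertices and the first set is nonempty. Then $x^2=x\cdot y\le0$, so $x=0$. A vertex outside the first set but adjacent to it would pair negatively with $x$. By connectedness, all vertices therefore occur in $x$. Pairing this relation with $K$ gives
\begin{equation}\label{e:K}
\sum_v\mu_v(v^2-2)=0.
\end{equation}

Suppose there is no unit vertex. By \eqref{e:K} every vertex has the form $E_i-E_j$. Two vertices with the same $i$ would pair positively, so each coordinate is $+1$ on at most one vertex. Hence $|\Phi|\le N$. By the relation, a coordinate which is $+1$ on one vertex is $-1$ on another, so $\sigma_\Phi$ has no positive coordinate. As $\sigma_\Phi\cdot K=0$, we get $\sigma_\Phi=0$. By \eqref{e:sum}, $\Phi$ is not a tree either, a contradiction.
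\end{proof}

\begin{prop}\label{p:fibre}
Let $\Phi$ be a degenerate configuration with at most one unit vertex. Then $\Phi$ arises by admissible blow--ups from a configuration whose graph is one of the stars \eqref{e:stars}, or consists of two vertices of weights $1$ and $4$ joined by a double edge.
\end{prop}

\begin{proof}
We use induction on $|\Phi|$. By Lemma~\ref{l:relation} there is a unit vertex $e$. Let $U$ be the set of its neighbours, and put $d_u=-u\cdot e$ for $u\in U$. By \eqref{e:shape}, $d_u$ is $1$ or $2$. Using \eqref{e:K}, and pairing the relation with $e$ and with $u\in U$, we find
\[
\sum_{u\in U}\mu_u(u^2-2)\le\mu_e,\qquad
\sum_{u\in U}d_u\mu_u=\mu_e,\qquad
d_u\mu_e\le\mu_uu^2 .
\]
The last inequality is an equality only if $e$ is the sole neighbour of $u$.

If some $d_u=2$, then
\[
2\mu_e\le\mu_uu^2=\mu_u(u^2-2)+2\mu_u\le2\mu_e .
\]
Equality throughout gives $\mu_e=2\mu_u$, $u^2=4$ and $\Phi=\{e,u\}$. This is the double edge.

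If all $d_u=1$, then
\[
|U|\,\mu_e\le\sum_{u\in U}\mu_uu^2=\sum_{u\in U}\mu_u(u^2-2)+2\sum_{u\in U}\mu_u\le3\mu_e ,
\]
so $|U|\le3$. If $|U|=3$, then each $u\in U$ is a leaf with $\mu_u=\mu_e/u^2$. Hence $\sum_{u\in U}1/u^2=1$, and $\Phi$ is one of the stars \eqref{e:stars}.

If $|U|$ is $1$ or $2$, blow down $e$. The result $\Phi'$ is degenerate, and only members of $U$ can have become unit vertices. Two members of $U$ are adjacent in $\Phi'$, whereas basis vectors never pair negatively. So $\Phi'$ has at most one unit vertex, and by Lemma~\ref{l:relation} exactly one. This vertex comes from $U$, so the blow--up leading from $\Phi'$ to $\Phi$ is admissible, and induction applies to $\Phi'$.
\end{proof}

The four graphs of the proposition are those of the normal crossing models of Kodaira's fibres $IV$, $III$, $II$ and $I_1$.

\subsection{The three cases}
Fix $\Gamma\in\cS$, realized as a configuration of $n$ vectors in $\Z^n$.

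\begin{defn}
A vector $\tau=\sum_{j\in J}E_j$ with $J\ne\emptyset$ is a \emph{tail} of $\Gamma$ if one vertex has $j$th coordinate $-1$ for all $j\in J$, and all other vertices are orthogonal to $\tau$.
\end{defn}

Suppose that no vertex has $i$th coordinate $+1$. By \eqref{e:shape} and \eqref{e:sum}, the $i$th coordinates of the vertices are then nonpositive and add up to $0$, $-1$ or $-2$. The sum is not $0$, because the vertices span $\mathbb R^n$ by Lemma~\ref{l:relation}. If it is $-1$, then $E_i$ is a tail. So at least one of the following holds.
\begin{itemize}
\item[\textbf{(I)}] For some $i$, the $i$th coordinates of the vertices are nonpositive and add up to $-2$.
\item[\textbf{(II)}] $\Gamma$ has a tail.
\item[\textbf{(III)}] $\Gamma$ has no tail, and every coordinate is $+1$ on some vertex.
\end{itemize}
Theorem~\ref{t:main} follows from the next three statements and their converses, Propositions~\ref{p:G}, \ref{p:ABC} and \ref{p:WNM}.

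\begin{thm}\label{t:I}
In Case \textbf{\upshape(I)}, $\Gamma\in\cG$.
\end{thm}

\begin{thm}\label{t:II}
In Case \textbf{\upshape(II)}, $\Gamma\in\cA\cup\cB\cup\cC$.
\end{thm}

\begin{thm}\label{t:III}
In Case \textbf{\upshape(III)}, $\Gamma\in\cW\cup\cN\cup\cM$.
\end{thm}

\section{The classification of graphs of Case (I)}\label{s:I}

We first recall a classical description of $\cG$; see \cite[(2.8.2)]{W} and \cite[Proposition 3.11]{KSB}. A proof is included for completeness.

\begin{lem}\label{l:wahl}
$\cG$ is the set of chains generated from $[4]$ by the two moves that take $[w_1,\dots,w_k]$ to $[w_1+1,w_2,\dots,w_k,2]$ and to $[2,w_1,\dots,w_{k-1},w_k+1]$.
\end{lem}

\begin{proof}
Put
\[
M(w)=\begin{pmatrix}w&-1\\1&0\end{pmatrix},\qquad
W(s,t)=\begin{pmatrix}(s+t)^2&1-t(s+t)\\ s(s+t)-1&1-st\end{pmatrix}.
\]
The continued fraction of a chain is the ratio of the entries in the first column of $M(w_1)\cdots M(w_k)$. For $[4]$ this matrix is $W(1,1)$. The two moves take $W(s,t)$ to
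\[
\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)W(s,t)M(2)=W(s,s+t),\qquad
M(2)W(s,t)\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)=W(s+t,t).
\]
By the Euclidean algorithm, the pairs $(s,t)$ reached are exactly the pairs of coprime positive integers. Now set $(p,q)=(s+t,s)$, and use the uniqueness of continued fractions with entries at least $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:I}]
The set $\Phi=\Gamma\cup\{E_i\}$ is a connected configuration of $n+1$ vectors in $\Z^n$, so it is degenerate. Its only unit vertex $E_i$ is joined to the tree $\Gamma$ by two edges, and therefore lies on a cycle. By Proposition~\ref{p:fibre}, $\Phi$ arises from the double edge by admissible blow--ups.

Blowing up a vertex would move the unit vertex off the cycle, and no later admissible blow--up could bring it back. Hence only edges are blown up. The complement of the unit vertex is $[4]$ at the start, and each blow--up changes it by one of the moves of Lemma~\ref{l:wahl}. So $\Gamma\in\cG$.
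\end{proof}

\begin{prop}\label{p:G}
$\cG\subset\cS$.
\end{prop}

\begin{proof}
The configuration $\{E_1,-2E_1\}\subset\Z$ realizes the double edge. Perform admissible blow--ups of edges, and then discard the unit vertex. By Lemma~\ref{l:wahl} this realizes every chain of $\cG$, in a lattice of the correct rank.
\end{proof}

\section{The classification of graphs of Case (II)}\label{s:II}

\begin{proof}[Proof of Theorem~\ref{t:II}]
Let $\tau$ be a tail, and let $b$ be the vertex not orthogonal to it. Replace $b$ by $b+\tau$. This turns some coordinates $-1$ into $0$, so it preserves $\chi(b)=1$. It also preserves the products of $b$ with the other vertices. We obtain a configuration $\Phi$ with the same underlying tree, in which the weight of $b$ has dropped by $\tau^2$.

All $n$ vertices of $\Phi$ are orthogonal to $\tau$, so $\Phi$ is degenerate. By Lemma~\ref{l:relation} and Proposition~\ref{p:fibre}, $b+\tau$ is its unit vertex, and $\Phi$ arises by admissible blow--ups from one of the stars \eqref{e:stars}, realized in $\Z^4$. It remains to compute $b^2=1+\tau^2$.

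Each blow--down deletes the coordinate of a unit vertex, and $\tau$ vanishes in that coordinate. So $\tau$ survives in $\Z^4$ and stays orthogonal to all vertices. Together with the leaves $u_1,u_2,u_3$ of the star it forms an orthogonal basis of $\mathbb R^4$. We have $u_i\cdot K=2-u_i^2$, $\tau\cdot K=\tau^2$ and $\sum_i1/u_i^2=1$. Expanding $K$ in this basis gives
\[
4=K^2=\tau^2+\sum_{i=1}^3\frac{(2-u_i^2)^2}{u_i^2}=\tau^2+\sum_{i=1}^3u_i^2-8 .
\]
For the three stars, $\sum_i u_i^2$ is $9$, $10$ and $11$. Hence $b^2$ is $4$, $3$ and $2$, as required.
\end{proof}

\begin{prop}\label{p:ABC}
$\cA\cup\cB\cup\cC\subset\cS$.
\end{prop}

\begin{proof}
The stars \eqref{e:stars} are realized in $\Z^4$ with centre $E_1$ and the leaves below. In each row, $\tau$ is orthogonal to all four vertices.
\[
\begin{array}{lll|l}
\multicolumn{3}{c|}{\text{leaves}}&\tau\\ \hline
E_2-E_1-E_3,&E_3-E_1-E_4,&E_4-E_1-E_2&E_2+E_3+E_4\\
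E_4-E_1,&E_2-E_1-E_3-E_4,&E_3-E_1-E_2-E_4&E_2+E_3\\
E_4-E_1,&E_3-E_1-E_4,&-2E_3-E_1-E_4&E_2
\end{array}
\]
Blow--ups preserve this orthogonality. After any sequence of admissible blow--ups, replace the unit vertex $e$ by $e-\tau$. This keeps $\chi=1$ and all products with other vertices, and it changes the weight to $4$, $3$ or $2$.
\end{proof}

\section{The classification of graphs of Case (III)}\label{s:III}

\subsection{The directed graph}
Each of the $n$ coordinates is $+1$ on some vertex, and each of the $n$ vertices has at most one coordinate $+1$. So we may index the basis by the vertices and, by \eqref{e:shape}, write
\begin{equation}\label{e:arrows}
v=E_v-\sum_{x:\,v\to x}E_x .
\end{equation}
This defines \emph{arrows} $v\to x$ between distinct vertices. We say that $v$ \emph{points to} $x$, or that $x$ is a \emph{target} of $v$, and we write $I(x)$ for the set of vertices pointing to $x$. Two vertices may point to each other. By minimality, every vertex has a target. Expanding $-u\cdot v$ for $u\ne v$ gives
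\begin{equation}\label{e:count}
\#\{\text{edges }uv\}=\#\{\text{arrows between $u$ and $v$}\}-\#\{\text{common targets of $u,v$}\}.
\end{equation}
In particular, two vertices with $k$ common targets are joined by at least $k$ arrows.

\begin{lem}\label{l:c}
There is a vertex $c$ with $|I(c)|=3$, and $|I(x)|\le2$ for all $x\ne c$. If a set $X$ of vertices contains $c$, and $I(x)\subset X$ for all $x\in X$, then $X=\Gamma$.
\end{lem}

\begin{proof}
Call a nonempty set of vertices \emph{closed} if no arrow leaves it, and let $R$ be a minimal closed set. Every $x\in R$ is a target of a member of $R$. Otherwise $R\setminus\{x\}$, which contains the targets of $x$, would be closed.

The $x$--coordinate of $\sigma_R$ is $1-|I(x)\cap R|\le0$ for $x\in R$, and the other coordinates vanish. As $\chi(\sigma_R)\ge1$, some coordinate is at most $-2$. So some $c\in R$ has $|I(c)|\ge3$.

The coordinates of $\sigma_\Gamma$ are the numbers $1-|I(x)|$. By \eqref{e:shape} and \eqref{e:sum}, it follows that $|I(c)|=3$ and $|I(x)|\le2$ for $x\neq c$. Thus $c$ does not depend on $R$, and it lies in every closed set. Finally, if $X\ne\Gamma$, then $\Gamma\setminus X$ is a closed set missing $c$.
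\end{proof}

\begin{lem}\label{l:triple}
The arrows between members of $I(c)$ form one of two patterns:
\begin{itemize}
\item $I(c)=\{a_1,a_2,a_3\}$, with arrows $a_1\to a_2\to a_3\to a_1$;
\item $I(c)=\{a_1,a_2,a_*\}$, with arrows $a_1\to a_2\to a_1$, $a_1\to a_*$ and $a_2\to a_*$.
\end{itemize}
Two members of $I(c)$ have no common target outside $I(c)\cup\{c\}$.
\end{lem}

\begin{proof}
Any two members have the common target $c$, so they are joined by an arrow. If no member is a target of both others, this forces the first pattern.

Otherwise, say $a_1$ and $a_2$ point to $a_*$. They then have two common targets, so they point to each other. Suppose there is a further arrow, say $a_*\to a_1$. Then $a_*$ and $a_2$ have the common targets $c$ and $a_1$, so $a_*\to a_2$, and all six arrows are present. By Lemma~\ref{l:c}, no other vertex points to a member of $I(c)$, and $\Gamma=I(c)\cup\{c\}$. This leaves $c$ without a target, a contradiction.

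In both patterns, each pair in $I(c)$ has as many common targets in $I(c)\cup\{c\}$ as it has arrows. So \eqref{e:count} gives the last claim.
\end{proof}

Put $m=3$ for the first pattern and $m=2$ for the second, and read the index of $a_i$ modulo $m$. Statements about $a_*$ apply only when $m=2$. Besides $a_{i-1}$, at most one vertex points to $a_i$. If there is one, call it $b_i$. It does not lie in $I(c)$, but it may be $c$.

\subsection{Tracing the arrows backwards}
For each $i$ we build a directed path $P_i$ that ends at $a_{i+1}$ and consists of targets of $a_i$ other than $c$. Begin with the single vertex $a_{i+1}$. Let $y$ be the current first vertex of the path, and let $y'$ be the member of $I(y)$ other than $a_i$, if there is one. By Lemma~\ref{l:triple}, $y'\notin I(c)$.
\begin{itemize}
\item If $y'$ does not exist, stop.
\item If $y'$ is $c$ or $b_i$, stop, and call $y'$ the \emph{origin} $o_i$ of $P_i$. The origin is not counted as a vertex of $P_i$.
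\item Otherwise $y'$ does not point to $a_i$. By \eqref{e:count}, $a_i\to y'$, and $y$ is the only common target of $a_i$ and $y'$. Put $y'$ at the front of the path and continue.
\end{itemize}
Call the vertices added in the third step \emph{inner}. They lie outside $I(c)\cup\{c\}$, so none of them is $a_{i+1}$. Each of them determines its successor on the path, so no vertex is repeated, and the process stops. Let $\ell_i\ge0$ be the number of inner vertices of $P_i$. The paths are pairwise disjoint by the last claim of Lemma~\ref{l:triple}.

\begin{lem}\label{l:all}
Every vertex lies in $X=\{c\}\cup I(c)\cup P_1\cup\dots\cup P_m$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:c} it suffices to show that no vertex $b\notin X$ points into $X$. By construction, such a vertex is an origin, so $b=o_i=b_i$ for some $i$. Then $b$ points to $a_i$, the last vertex of $P_{i-1}$. As $b\notin X$, this forces $b=o_{i-1}=b_{i-1}$. Going round the cycle, we find $I(a_j)=\{a_{j-1},b\}$ for all $j$. But then $E_{a_1}+\dots+E_{a_m}$ is a tail, which Case \textbf{(III)} excludes.
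\end{proof}

We now know $I(x)$ for every vertex $x$. The complete list of arrows is:
\begin{enumerate}
\item[(a)] from each member of $I(c)$ to $c$;
\item[(b)] along each $P_i$, and from $o_i$ (if it exists) to the first vertex of $P_i$;
\item[(c)] from $a_i$ to every vertex of $P_i$, and from $a_1$ and $a_2$ to $a_*$.
\end{enumerate}

\subsection{The proof of Theorem~\ref{t:III}}
By \eqref{e:count}, the edges of $\Gamma$ are the arrows that remain after each common target of a pair has cancelled one arrow between that pair. The common targets $c$ and $a_*$ cancel exactly the arrows within $I(c)$. The arrow from $a_i$ to an inner vertex of $P_i$ is cancelled by the successor of that vertex. This removes exactly the arrows (c). The only common targets not yet used are the first vertices of the paths that have an origin. Therefore:
\begin{itemize}
\item[$(*)$] The edges of $\Gamma$ are the arrows (a) and (b), with one edge $a_io_i$ deleted for each origin $o_i$.
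\end{itemize}
Before the deletion, the edges at $a_i$ are $a_ic$ and, if $b_i$ exists, $a_ib_i$. These two edges are parallel when $b_i=c$.

We claim that every $P_i$ has an origin. When $o_i$ exists, let $L_i$ be the path formed by $o_i$ and the inner vertices of $P_i$. It runs from $o_i$ to $b_{i+1}$ and avoids $I(c)$, so none of its edges is deleted. The vertex $c$ has a target, so the list of arrows shows that $c$ is an origin. Rotate the indices so that $o_1=c$. Suppose that $o_1,\dots,o_{i-1}$ exist, where $2\le i\le m$. Then $L_1\cup\dots\cup L_{i-1}$ connects $b_i$ to $c$, so the edges $a_ic$ and $a_ib_i$ would close a cycle. Since $\Gamma$ is a tree, one of them is deleted, which means that $o_i$ exists. This proves the claim.

So $\Gamma$ is assembled from $c$ as follows. For $i=1,\dots,m$, a chain of $\ell_i$ inner vertices is attached to $o_i$, where $o_1=c$ and $o_i\in\{c,b_i\}$. Its far end is $b_{i+1}$, with $b_{i+1}=o_i$ if $\ell_i=0$. Then $a_i$ is attached as a leaf, to $b_i$ if $o_i=c$ and to $c$ otherwise. Finally, $a_*$ is a leaf attached to $c$.

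The weight of a vertex is one more than the number of its targets. If $\nu(v)$ denotes the number of indices $i$ with $o_i=v$, then
\[
c^2=1+\nu(c),\qquad y^2=2+\nu(y)\ \text{ for inner }y,\qquad a_i^2=\ell_i+6-m,\qquad a_*^2=2.
\]
If $m=3$ and $\nu(c)=2$, rotate the indices so that $o_1=o_3=c$. Note also that $o_2\ne c$ requires $\ell_1\ge1$. This leaves the five possibilities below, in which an origin is written as $b_i$ only if it differs from $c$, and $p,q,r\ge0$.
\[
\begin{array}{c|l|l|ll}
m&(o_1,\dots,o_m)&(\ell_1,\dots,\ell_m)&\Gamma&\\ \hline
3&(c,c,c)&(q,\ p,\ r)&\Gamma_{p,q,r}&\\
3&(c,b_2,c)&(q+1,\ p-1,\ r)&\Delta_{p,q,r}&(p\ge1)\\
3&(c,b_2,b_3)&(q+1,\ r,\ p-1)&\Lambda_{p,q,r}&(p\ge1)\\
2&(c,c)&(q,\ r)&\Delta_{0,q,r}&\\
2&(c,b_2)&(q+1,\ r-1)&\Lambda_{0,q,r}&(r\ge1)
\end{array}
\]
The last column is read off from the description above. In the third row, for instance, $c$ has weight $2$ and carries the leaves $a_2$ and $a_3$, of weights $r+3$ and $p+2$. The remaining leg runs through $L_1$, $L_2$, $L_3$ and ends at $a_1$, of weight $q+4$. On this leg $b_2$ and $b_3$ have weight $3$, unless $r=0$, when they coincide and have weight $4$. Hence $\Gamma\in\cW\cup\cN\cup\cM$.\qed

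\begin{prop}\label{p:WNM}
$\cW\cup\cN\cup\cM\subset\cS$.
\end{prop}

\begin{proof}
Every graph of these families appears in the table. Given its row and parameters, take a vertex $c$, three vertices forming $I(c)$, and $\ell_i$ inner vertices for each $i$. Draw the arrows (a)--(c) with the indicated origins. No arrow is a loop or is repeated, so the vectors \eqref{e:arrows} satisfy $\chi=1$, and their number equals the rank of the lattice. The derivation of $(*)$ and of the weights used only the list of arrows. So these vectors realize the given tree.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\end{document}
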